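# HOL to nominal sets: from Henkin models to standard models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order logic (HOL) is incomplete if a function type must contain every function. Henkin's remedy is to let a model leave functions out. The same device is used when HOL is interpreted in nominal renaming sets.

Is it still needed if atoms can be replaced by terms? For each first-order signature $\Sigma$ that is empty or has a constant, we study nominal sets with an action of $\Sigma$-substitutions, and their full function spaces.

We find two exact thresholds. HOL is complete for full function spaces if and only if $\Sigma$ has two distinct closed terms. Every Henkin model is the closed part of a model with full function spaces if and only if $\Sigma$ has a symbol of positive arity.

Thus one category, that of nominal sets with substitution over zero and successor, is universal. Every small cartesian closed category whose objects have points embeds in it fully, preserving products and exponentials. With just two constants, that is, in cartesian cubical sets, every inhabited simply-typed signature already has a model with no exotic elements at any type.

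## 1. Introduction

Nominal sets [13] explain binding using atoms and their symmetries. Higher-order logic explains it using functions.

Dowek and Gabbay [9] compare the two by translating part of Permissive-Nominal Logic (PNL) into HOL. Their completeness argument interprets HOL in nominal renaming sets. The function spaces there are too large for the purpose, so they replace some of them with smaller sets, following Henkin [14]. They end by asking how HOL is related to nominal logic with *substitution* for atoms.

In this paper we answer that question for models. Write $\mathsf{Sub}(\Sigma)$ for the category of nominal sets on which substitutions of $\Sigma$-terms for atoms act. Call a model in this category *standard* when every function type contains all the finitely supported functions. Say it *realises* a typed $\lambda$-theory when its closed elements are exactly the closed terms of the theory, up to the theory's equations. The results, collected in Theorem 8.6, are as follows.

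| $\Sigma$ | HOL complete for standard models? | Theories realised |
|---|---|---|
| empty, or a single constant | no | not the pure $\beta\eta$-theory of a countable language |
| two or more constants, and nothing else | yes | all pure $\beta\eta$-theories, but not all Henkin models |
| has a symbol of positive arity | yes | all |

In the last row there is no restriction on the theory or on its cardinality. So any typed $\lambda$-theory can be recovered from the way that substitutions over zero and successor act on its base types.

### 1.1. Some background on exotic functions

An element of a function space is *exotic* when no term denotes it. Renaming sets have many exotic elements, because a function can identify all the atoms in its argument and then branch arbitrarily on the result.

With constants $0$ and $1$ we can obstruct such branching. Given elements $x_0$ and $x_1$, adjoin an element $w$ that becomes $x_0$ under one substitution and $x_1$ under another. Suppose $\varphi$ commutes with substitutions, and $\varphi(w)=f\,w$ for a closed term $f$. Then $\varphi$ agrees with $f$ at both $x_0$ and $x_1$.

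The difficulty is to force $\varphi(w)=f\,w$. We have to adjoin many elements like $w$, and $\varphi(w)$ might mention any of them. With two constants we prevent this using *symmetry*, the feature of nominal sets that the translation in [9] sets aside. An arbitrary theory may have symmetric operations, and equations that make variables cancel, so it needs a different argument. That argument uses the successor.

### 1.2. On truth-values

The type $o$ of propositions is a base type and carries a substitution action like any other. Truth is a two-valued predicate on $o$. Like a predicate of full PNL, it is invariant under permutations and need not be invariant under substitutions. This freedom is necessary (Remark 8.4). Quantifiers range over all elements of a type.

### 1.3. Map of the paper

- Section 2 introduces $\mathsf{Sub}(\Sigma)$ and its function spaces.
- Section 3 defines $\lambda$-theories and standard models.
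- Section 4 shows how to adjoin elements to a term model, and gives a test for when the result is standard.
- Sections 5 and 6 contain the two constructions. They are independent of each other.
- Section 7 deduces completeness of HOL.
- Section 8 shows that neither construction works with a poorer signature.

We work in ZFC. Supports are finite throughout; we do not use the permission sets of [9].

## 2. Nominal sets with substitution

### 2.1. Substitution sets

**Definition 2.1.** Fix a countably infinite set $\mathbb A$ of **atoms**. A **signature** $\Sigma$ is a set of function symbols with arities. *We always assume that $\Sigma$ is empty or contains a constant.* Write $\mathit{Tm}$ for the first-order terms over $\Sigma$, with atoms as their variables.

A **substitution** $\sigma$ is a map $\mathbb A\to\mathit{Tm}$ with $\sigma(a)=a$ for all but finitely many $a$. Substitutions form a monoid, whose invertible elements are the **permutations** $\pi$. Say $\sigma$ **fixes** $P\subseteq\mathbb A$ when $\sigma(a)=a$ for every $a\in P$.

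**Definition 2.2.** Suppose the monoid of substitutions acts on a set $\mathsf X$.

- A set $S\subseteq\mathbb A$ **supports** $x\in\mathsf X$ when $\sigma\cdot x=\sigma'\cdot x$ whenever $\sigma$ and $\sigma'$ agree on $S$.
- Call $\mathsf X$ a **substitution set** when every element has a finite support.
- Call $x$ **closed** when $\varnothing$ supports it.
- Call a function **equivariant** when it commutes with every substitution.

Write $\mathsf{Sub}(\Sigma)$ for the category of substitution sets and equivariant functions. Its products are pointwise.

So a substitution set is a nominal set with an operation $x[a:=t]$ of the kind axiomatised in [11]. The category $\mathsf{Sub}(\varnothing)$ is that of nominal renaming sets [10]. For two constants, $\mathsf{Sub}(\{0,1\})$ is equivalent to cartesian cubical sets [20].

**Lemma 2.3.**

1. *Every $x$ has a least finite support $\mathit{supp}(x)$, and $\mathit{supp}(\pi\cdot x)=\pi(\mathit{supp}(x))$.*
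2. *The atoms occurring in $\sigma(\mathit{supp}(x))$ support $\sigma\cdot x$.*
3. *If $S$ is finite and every permutation fixing $S$ fixes $x$, then $\mathit{supp}(x)\subseteq S$.*

*Proof.* Suppose finite $S$ and $S'$ support $x$, and $\sigma,\sigma'$ agree on $S\cap S'$. Some $\tau$ agrees with $\sigma$ on $S$ and with $\sigma'$ on $S'$, so $\sigma\cdot x=\tau\cdot x=\sigma'\cdot x$. This gives least supports. The rest of parts 1 and 2 follows from the action laws.

For part 3, suppose $a\in\mathit{supp}(x)\setminus S$. Swapping $a$ with a fresh atom fixes $x$ but changes its support, which is impossible. ∎

### 2.2. The exponential in $\mathsf{Sub}(\Sigma)$

**Definition 2.4.** A function $\varphi:\mathsf X\to\mathsf Y$ is **supported by** a finite set $P\subseteq\mathbb A$ when $\varphi(\sigma\cdot x)=\sigma\cdot\varphi(x)$ for every $x$ and every $\sigma$ fixing $P$.

A **full function space** from $\mathsf X$ to $\mathsf Y$ is a substitution set $\mathsf Z$ with an equivariant application $\mathsf Z\times\mathsf X\to\mathsf Y$, such that each supported function is $x\mapsto f\,x$ for exactly one $f\in\mathsf Z$.

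If $P$ supports $\varphi$, then Lemma 2.3(3) gives
$$\mathit{supp}(\varphi(x))\subseteq P\cup\mathit{supp}(x).\tag{1}$$

**Lemma 2.5.** *Given $z$, $\sigma$ and a finite $P$, we can write $z=\tau\cdot x$, where $\tau$ agrees with $\sigma$ on $P$ and $\mathit{supp}(x)\cap P=\varnothing$.*

*Proof.* Take $x=\pi\cdot z$ with support disjoint from $P$. Let $\tau$ agree with $\sigma$ on $P$ and with $\pi^{-1}$ on $\mathit{supp}(x)$. ∎

**Proposition 2.6.** *Full function spaces exist, and they are exactly the exponentials $\mathsf X\Rightarrow\mathsf Y$ of $\mathsf{Sub}(\Sigma)$. Their closed elements correspond to the equivariant functions.*

*Proof.* Let $\mathsf Z$ be a full function space. Suppose $f$ represents a function supported by $P$. If $\pi$ fixes $P$ then $\pi\cdot f$ represents the same function, so $\pi\cdot f=f$. Hence $\mathit{supp}(f)\subseteq P$. This gives the claim about closed elements.

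Let $h:\mathsf W\times\mathsf X\to\mathsf Y$ be equivariant, and let $f_w$ represent $h(w,-)$, which is supported by $\mathit{supp}(w)$. Given $\sigma$ and $z$, write $z=\tau\cdot x$ with $\tau$ agreeing with $\sigma$ on $\mathit{supp}(w)$. Then
$$(\sigma\cdot f_w)\,z=\tau\cdot(f_w\,x)=h(\sigma\cdot w,z).$$
So $w\mapsto f_w$ is equivariant, and $\mathsf Z$ is an exponential. As exponentials are unique, it remains to construct a full function space.

Suppose $P$ supports $\varphi$, and $\tau,\tau'$ agree on $P$. We claim that
$$\tau\cdot x=\tau'\cdot x'\quad\text{implies}\quad\tau\cdot\varphi(x)=\tau'\cdot\varphi(x').\tag{2}$$
By Lemma 2.5 with $\sigma=\mathit{id}$, we may assume that $x$ and $x'$ have supports disjoint from $P$. Let $S$ be the set of atoms in $\tau(\mathit{supp}(x))$ and $\tau'(\mathit{supp}(x'))$, and choose $\pi$ with $\pi(S)\cap P=\varnothing$. Let $\rho$ agree with $\tau$ on $P$ and with $\pi^{-1}$ on $\pi(S)$. Let $\tau_0$ agree with $\pi\tau$ on $\mathit{supp}(x)$ and fix all other atoms. Then $\rho\tau_0$ and $\tau$ agree on $P\cup\mathit{supp}(x)$, so by (1)
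$$\tau\cdot\varphi(x)=\rho\tau_0\cdot\varphi(x)=\rho\cdot\varphi(\pi\tau\cdot x).$$
The same holds for $\tau'$ and $x'$, with the same $\rho$ and $\pi$. This proves (2).

By Lemma 2.5 and (2) we can define $\sigma\cdot\varphi$ by
$$(\sigma\cdot\varphi)(\tau\cdot x)=\tau\cdot\varphi(x)\qquad\text{for $\tau$ agreeing with $\sigma$ on $P$.}$$
Enlarging $P$ does not change this function. Let $P'$ be the set of atoms in $\sigma(P)$. If $\rho'$ agrees with $\rho$ on $P'$, then $\rho'\tau$ agrees with $\rho\sigma$ on $P$. Taking $\rho=\mathit{id}$ shows that $P'$ supports $\sigma\cdot\varphi$, and the general case gives $\rho\cdot(\sigma\cdot\varphi)=\rho\sigma\cdot\varphi$. So the supported functions form a substitution set, with equivariant application. ∎

## 3. $\lambda$-theories and their standard models

### 3.1. Syntax

**Definition 3.1.** A **language** consists of a set of **types** with an injective binary operation $\to$, and a set of typed constants. Typed $\lambda$-terms are built as usual, from an unlimited supply of typed **variables** $X,Y$. Variables are not atoms.

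A **$\lambda$-theory** $T$ is a language in which each type $A$ has a chosen closed term $d_A$, together with a congruence on its $\lambda$-terms that contains $\beta\eta$-conversion. We call $d_A$ the **default**.

**Example 3.2.**

1. A **pure theory** has simple types, arbitrary constants, and no equations beyond $\beta\eta$.
2. With a single type $D=D\to D$, we obtain the extensional theories of the untyped $\lambda$-calculus.
3. A **Henkin model** $H$ assigns a nonempty set $H_A$ to each simple type, with $H_o=\{0,1\}$ and with $H_{A\to B}$ a set of functions from $H_A$ to $H_B$. It contains implication and the quantifiers, and is closed under $\lambda$-definition with parameters. Its theory $T_H$ has a constant for each element, and equates terms that agree under all valuations.

**Definition 3.3.** For a set $V$ of variables, write $T[V]_A$ for the terms of type $A$ with free variables in $V$, modulo $T$. An **instantiation** replaces variables by terms of the same type, avoiding capture. We keep the word *substitution* for atoms.

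**Lemma 3.4.**

1. *Each $m\in T[V]$ has a representative with a least set of free variables. Write this set $\mathit{fv}(m)$.*
2. *If an instantiation $h$ maps $\mathit{fv}(m)$ injectively to variables, then $\mathit{fv}(h(m))=h(\mathit{fv}(m))$.*
3. *If $Y\notin\mathit{fv}(f)\cup\mathit{fv}(g)$ and $f\,Y=g\,Y$, then $f=g$.*

*Proof.* Suppose two representatives have free variables $F$ and $F'$. Instantiating $F\setminus F'$ by defaults leaves the second unchanged, and turns the first into a representative with free variables $F\cap F'$. This gives part 1.

In part 2 one inclusion is clear, and the other follows by applying the inverse renaming. For part 3, abstract $Y$ and use $\eta$. ∎

### 3.2. Interpretation

**Definition 3.5.** A **standard model** $M$ in $\mathsf{Sub}(\Sigma)$ gives each type $A$ a nonempty substitution set $M_A$, and each constant a closed element of its type. We require that $M_{A\to B}$ is a full function space from $M_A$ to $M_B$. By Proposition 2.6, terms are interpreted as in any cartesian closed category [17].

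Say $M$ **realises** $T$ when, for every $A$, interpretation induces a bijection from $T[\varnothing]_A$ to the closed elements of $M_A$.

**Remark 3.6.** Suppose $M$ realises $T$. Then every equivariant function $M_A\to M_B$ is defined by a closed term. Also, the equations of $T$ hold of all elements of $M$, closed or not, because we can abstract their free variables. If $T=T_H$, then the closed part of $M$ is $H$.

## 4. Building models out of terms

Our models have the form $T[V]$. Each variable depends on some atoms, and substituting for those atoms may turn the variable into a term.

### 4.1. Term structures

**Definition 4.1.** A **term structure** for $T$ consists of:

- A set $V$ of variables with a type-preserving permutation action. Each $X\in V$ has a least finite support $\mathit{at}(X)$ for this action, and $\mathit{at}(X)\neq\varnothing$.
- An action of substitutions on $T[V]$ by instantiations. It extends the permutation action on variables, and $\mathit{at}(X)$ supports $X$.

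Call $X$ a **$P$-variable** when $\mathit{at}(X)\subseteq P$.

**Lemma 4.2.** *In a term structure, $\mathit{supp}(m)=\bigcup_{X\in\mathit{fv}(m)}\mathit{at}(X)$. In particular, the closed elements are those of $T[\varnothing]$.*

*Proof.* The union $S$ supports $m$. A permutation fixing $\mathit{supp}(m)$ fixes $m$, so by Lemma 3.4(2) it permutes $\mathit{fv}(m)$, and therefore maps $S$ to itself. Since $S$ is finite, $S\subseteq\mathit{supp}(m)$. ∎

**Lemma 4.3 (Gluing).** *Let $T[V]$ be a term structure and $G$ a type-indexed family of substitution sets, disjoint from $V$. Suppose $G_0\subseteq G$ is closed under substitutions and contains the closed elements of $G$. Let $\alpha:G_0\to T[V]$ be equivariant and type-preserving.*

*Put $V'=V\cup(G\setminus G_0)$. Write $\langle g\rangle$ for $\alpha(g)$ if $g\in G_0$, and for the variable $g$ otherwise. Then the term structure extends to $T[V']$ so that $\langle-\rangle$ is equivariant.*

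*Proof.* Let $\sigma$ act on old variables as before, and send a new variable $g$ to $\langle\sigma\cdot g\rangle$. The equation $\sigma\cdot\langle g\rangle=\langle\sigma\cdot g\rangle$ then holds on all of $G$, by equivariance of $\alpha$. So the action laws hold on variables, and hence on terms.

Permutations preserve $G\setminus G_0$. For $g$ in this set, $\mathit{at}(g)$ is its support in $G$ by Lemma 2.3(3), and this is nonempty. ∎

We call the elements of $G$ **cells** and those of $G_0$ **faces**, and we omit the brackets $\langle-\rangle$. The union of a chain of such extensions is again a term structure.

### 4.2. A test for fullness

**Lemma 4.4.** *Let $M=T[V]$ be a term structure with a variable of each type. Suppose that for every $\varphi:M_A\to M_B$ supported by $P$, every $x\in M_A$, and every variable $Y$ of type $A$, there is $f\in M_{A\to B}$ with*
$$\mathit{supp}(f)\subseteq P,\qquad\varphi(x)=f\,x,\qquad\varphi(Y)=f\,Y.$$
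*Then $M$ is a standard model and realises $T$.*

*Proof.* Given $\varphi$ and $P$, fix $Y$ with $\mathit{at}(Y)\cap P=\varnothing$. By Lemma 4.2, $Y$ is not free in any $f$ supported by $P$. By Lemma 3.4(3), the equation $\varphi(Y)=f\,Y$ therefore determines $f$. So a single $f$ serves for every $x$.

If $f$ and $g$ represent the same function, then applying them to a variable with fresh atoms gives $f=g$. Thus the function spaces are full.

By induction on terms, a term under a valuation denotes its instantiation by that valuation. So closed terms denote themselves, and we finish by Lemma 4.2. ∎

Both constructions start from $V_0=\varnothing$ and proceed in stages $\nu\in\mathbb N$. Stage $\nu$ extends $V_\nu$ to $V_{\nu+1}$ and attends to the following data.

**Definition 4.5.** A **request** of **length** $n$ at stage $\nu$ is a tuple $r=(A,\bar y,x_0,x_1)$. Here $x_0,x_1\in T[V_\nu]_A$, and $\bar y$ is a list of $n$ distinct atoms that supports both. We regard requests of different stages as distinct.

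## 5. Two constants

In this section $\Sigma$ consists of constants only, and two of them are $0$ and $1$.

### 5.1. Syntactic theories

**Definition 5.1.** Call $T$ **syntactic** when, for every $V$, each $m\in T[V]$ can be given a set $\mathit{Pos}(m)$ of **positions** and a surjection $\mathit{occ}_m:\mathit{Pos}(m)\to\mathit{fv}(m)$, such that for every type-preserving $h:V\to V$,
$$\mathit{Pos}(h(m))=\mathit{Pos}(m)\qquad\text{and}\qquad\mathit{occ}_{h(m)}=h\circ\mathit{occ}_m.$$

**Example 5.2.** Every pure theory is syntactic. Take the occurrences of free variables in the $\beta\eta$-normal form. Replacing free variables by free variables preserves normal forms.

The untyped theory $\mathcal H^*$ is syntactic too. It is consistent, and it equates terms exactly when their infinitely $\eta$-expanded Böhm trees are equal [4, 19]. Take the occurrences of free variables in that tree. A variable occurring in the tree occurs in every representative, and any other variable can be renamed without changing the tree.

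### 5.2. Symmetric generators

For a prime $p$, write $\mathit{Aff}(p)$ for the group of maps $j\mapsto cj+b$ on $\mathbb F_p$ with $c\neq0$. It has order $p(p-1)$. A **word** is a map $\mathbb F_p\to\mathit{Tm}$. A **pattern** $\theta$ with $n$ holes has $n$ numbered positions left blank, and $0$ or $1$ at each other position. Write $\theta(\bar t)$ for the word obtained by filling the holes with $\bar t$.

**Lemma 5.3.** *For each $n$ and all sufficiently large primes $p$ there are patterns $\theta^0,\theta^1$ with $n$ holes such that, for $h,h'\in\mathit{Aff}(p)$,*
$$\theta^\varepsilon(\bar t)\circ h=\theta^{\varepsilon'}(\bar t')\circ h'\quad\text{implies}\quad\varepsilon=\varepsilon',\ \ h=h',\ \ \bar t=\bar t'.$$

*Proof.* Choose $\zeta^0,\zeta^1:\mathbb F_p\to\{0,1\}$ uniformly at random. Fix $(\varepsilon,h)\neq(\varepsilon',h')$, and compare $\zeta^\varepsilon\circ h$ with $\zeta^{\varepsilon'}\circ h'$ at each position.

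At most one position compares a random bit with itself, and each bit takes part in at most two comparisons. So at least $(p-1)/3$ comparisons use disjoint pairs of bits. The probability of at most $2n$ disagreements is therefore at most $(p+1)^{2n}2^{-(p-1)/3}$.

There are fewer than $4p^4$ pairs to consider. So for large $p$, some choice gives more than $2n$ disagreements for every pair. Blank out any $n$ positions of each $\zeta^\varepsilon$. For every pair, a disagreement between constants survives. ∎

Say $p$ is **large for** $n$ when $p>n$ and such patterns exist, and fix a choice of them.

**Definition 5.4.** Suppose $p$ is large for $n$, and a list $\bar y$ of $n$ distinct atoms supports $x_0,x_1\in T[V]_A$. To **adjoin a generator** $w$ of type $A$ and arity $p$, **joining** $x_0$ to $x_1$, we apply Lemma 4.3 as follows.

The cells are the expressions $w(\omega)$ for words $\omega$, with $w(\omega)=w(\omega\circ h)$ for all $h\in\mathit{Aff}(p)$. The faces are given by
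$$w(\theta^\varepsilon(\bar t))=[\bar y:=\bar t]\cdot x_\varepsilon\qquad(\varepsilon\in\{0,1\}),$$
and every remaining closed cell is a face with value $d_A$.

By Lemma 5.3 the values are well-defined, and they are equivariant because $\bar y$ supports $x_\varepsilon$. If $\bar a=(a_j)_{j\in\mathbb F_p}$ is a word of distinct atoms, then $w(\bar a)$ is a variable.

### 5.3. The construction

Choose distinct odd primes $p(\nu,n,i)$, for $\nu,n\in\mathbb N$ and $0\leq i\leq3$, such that:

- $p(\nu,n,0)$ is large for $n$;
- $p(\nu,n,i)$ is large for $p(\nu,n,0)$ when $i\geq1$;
- no chosen $p$ divides $p'(p'-1)$ for another chosen $p'$.

We can choose them in increasing order by Dirichlet's theorem, taking each to be congruent to $-1$ modulo the product of the earlier ones.

We also use the theorem of Vopěnka, Pultr and Hedrlín [25]: *every set $R$ carries a binary relation $E$ such that the identity is the only map $R\to R$ preserving $E$.*

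**Definition 5.5.** At stage $\nu$, for each $n$, let $R$ be the set of requests of length $n$, and choose such a relation $E$ on $R$. For $r\in R$ put
$$E^r_1=R\times R,\qquad E^r_2=E,\qquad E^r_3=\{(r,r)\}.$$
Fix a word $\bar c$ of $p(\nu,n,0)$ distinct atoms. For each $r=(A,\bar y,x_0,x_1)\in R$, adjoin the following generators of type $A$.

1. For each $v\in R$, a **vertex** $w_{r,v}$ of arity $p(\nu,n,0)$, joining $x_0$ to $x_1$.
2. Then, for $1\leq i\leq3$ and each $(v,v')\in E^r_i$, a **link** of arity $p(\nu,n,i)$, joining $w_{r,v}(\bar c)$ to $w_{r,v'}(\bar c)$. The supporting list is $\bar c$.

Let $M$ be the union of all the stages.

**Lemma 5.6.** *Suppose $T$ is syntactic and $\varphi:M_A\to M_B$ is supported by $P$. Let $w$ be a generator of type $A$ and arity $p$, and $\bar a$ a word of $p$ distinct atoms outside $P$. Then every variable in $\mathit{fv}(\varphi(w(\bar a)))$ is either a $P$-variable, or $w'(\bar a)$ for a generator $w'$ of arity $p$.*

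*Proof.* Let $\pi$ be the cycle $a_j\mapsto a_{j+1}$. It fixes $P$ and $w(\bar a)$, so it fixes $m=\varphi(w(\bar a))$. Hence $\pi\circ\mathit{occ}_m=\mathit{occ}_m$, and $\pi$ fixes every variable in $\mathit{fv}(m)$.

Let $w'(\omega)$ be such a variable, of arity $p'$, and suppose it is not a $P$-variable. By (1) and Lemma 4.2, $\omega(l)=a_j$ for some $l$ and $j$.

We have $\pi\cdot\omega=\omega\circ h$ for some $h\in\mathit{Aff}(p')$, so $\pi^k\cdot\omega=\omega\circ h^k$ for all $k$. It follows that $p$ divides the order of $h$. By the choice of primes, $p'=p$, and so $h$ is translation by some $b\neq0$. Then $\omega(l+kb)=a_{j+k}$ for all $k$. Thus $\omega$ is $\bar a$ composed with an affine map, and $w'(\omega)=w'(\bar a)$. ∎

**Theorem 5.7.** *If $\Sigma$ consists of two or more constants, then every syntactic theory is realised in $\mathsf{Sub}(\Sigma)$.*

*Proof.* We check the hypothesis of Lemma 4.4. Given $\varphi$, $P$, $x$ and $Y$, choose a request $r=(A,\bar y,x,Y)$, say of length $n$ at stage $\nu$. Let $R$ be as in Definition 5.5. Take a word $\bar a$ of $p(\nu,n,0)$ distinct atoms outside $P$, and put
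$$m_v=\varphi(w_{r,v}(\bar a))\qquad(v\in R).$$

*Comparing along a link.* Let $\ell$ be the link for $(v,v')\in E^r_i$. Let $m=\varphi(\ell(\bar b))$, for a word $\bar b$ of distinct atoms outside $P$. The substitutions $\sigma_\varepsilon=[\bar b:=\theta^\varepsilon(\bar a)]$ fix $P$, so $\sigma_0\cdot m=m_v$ and $\sigma_1\cdot m=m_{v'}$.

By Lemma 5.6, each variable in $\mathit{fv}(m)$ is a $P$-variable or is $\ell'(\bar b)$ for a link $\ell'$ of the same arity. Both substitutions fix the former, and they send the latter to the two vertices that $\ell'$ joins, at $\bar a$. So they replace variables by variables. Therefore $m_v$ and $m_{v'}$ have the same positions, and at each position one of the following holds:

- both have the same $P$-variable; or
- they have $w_{r',z}(\bar a)$ and $w_{r',z'}(\bar a)$ respectively, for some $r'\in R$ and $(z,z')\in E^{r'}_i$.

*Using rigidity.* Fix a position at which $m_r$ does not have a $P$-variable.

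- By the case $i=1$, there are a single $r'\in R$ and a map $g:R\to R$ such that each $m_v$ has $w_{r',g(v)}(\bar a)$ at this position.
- By the case $i=2$, $g$ preserves $E$. So $g$ is the identity.
- By the case $i=3$, $(r,r)\in E^{r'}_3$. So $r'=r$.

Thus $W=w_{r,r}(\bar a)$ is the only possible member of $\mathit{fv}(m_r)$ that is not a $P$-variable.

Put $f=\lambda W.m_r$. Then $P$ supports $f$, and $\varphi(W)=f\,W$. The substitutions $[\bar a:=\theta^\varepsilon(\bar y)]$ fix $P$, and send $W$ to $x$ and to $Y$. Applying them gives $\varphi(x)=f\,x$ and $\varphi(Y)=f\,Y$. ∎

**Remark 5.8.** Take the pure theory with constants $\mathsf{app}:\iota\to\iota\to\iota$ and $\mathsf{lam}:(\iota\to\iota)\to\iota$. We obtain a cubical set $M_\iota$ whose closed elements are the closed untyped $\lambda$-terms up to $\alpha$-equivalence, and in which $\mathsf{lam}$ is defined on the whole of $M_\iota\Rightarrow M_\iota$. The same category serves for every other signature of higher-order abstract syntax whose types are inhabited.

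## 6. Zero and successor

### 6.1. Reduction to one signature

**Lemma 6.1.** *Suppose $\Sigma$ has a symbol of positive arity. Let $0$ be a constant and $s$ a unary symbol. Then any realisation of $T$ in $\mathsf{Sub}(\{0,s\})$ yields one in $\mathsf{Sub}(\Sigma)$, with the same elements and the same permutation action.*

*Proof.* Translate terms by $a^\flat=a$ for atoms, $c^\flat=0$ for constants, and $\mathsf f(t_1,\dots,t_k)^\flat=s(t_1^\flat)$ for $k\geq1$. Applied pointwise, this is a homomorphism from $\Sigma$-substitutions onto $\{0,s\}$-substitutions. It maps those fixing $P$ onto those fixing $P$. If we let $\sigma$ act as $\sigma^\flat$, then the closed elements and the supported functions are unchanged. ∎

So for the construction we take $\Sigma=\{0,s\}$. Write $t+k$ for $s^k(t)$ and $k$ for $s^k(0)$. Every term is a numeral, or is $a+k$ for an atom $a$ and an **offset** $k$. We add to tuples coordinatewise.

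### 6.2. Branches and colours

We shall give each generator an infinite sequence of faces, along which a record of a function's behaviour can be kept. This is a simple form of Shelah's black box [8, 23].

**Definition 6.2.** Define the **nodes** of stage $\nu$ inductively. Each request of stage $\nu$ is a node. If $u$ is a node and $S$ is a finite set of nodes, then $(u,S)$ is a node. It inherits the type of $u$.

A **branch** is a sequence $\eta=(u_0,u_1,\dots)$ in which $u_0$ is a request and each $u_{j+1}$ has the form $(u_j,S_j)$. The type and length of $\eta$ are those of $u_0$. Say $\eta$ **predicts** a branch $\eta'=(u'_0,u'_1,\dots)$ when $u'_j\in S_j$ for all sufficiently large $j$.

A node determines its predecessors. So distinct branches differ at all sufficiently large $j$.

**Lemma 6.3.** *The branches of stage $\nu$ can be coloured from a fixed countable set so that:*

1. *a colour determines the stage and the length;*
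2. *if $\eta$ predicts only finitely many branches, then none of these other than $\eta$ has the colour of $\eta$.*

*Proof.* Fix $n$ and a finite $d$, and consider the branches of length $n$ that predict exactly $d$ branches. Join two distinct ones when one predicts the other. Every finite subgraph has at most $d$ times as many edges as vertices, so it has a vertex of degree at most $2d$. By induction it can be properly coloured with $2d+1$ colours. By compactness, so can the whole graph.

Give a branch with colour $c$ in this graph the colour $(\nu,n,d,c)$. Give each remaining branch of length $n$ the colour $(\nu,n,\infty,0)$. ∎

For each colour $\chi$ and each $j\in\mathbb N$, fix an infinite set $Q_{\chi,j}\subseteq\{2!,3!,4!,\dots\}$. Choose these sets pairwise disjoint.

### 6.3. The construction

**Definition 6.4.** Stage $\nu$ applies Lemma 4.3 twice.

First, for each node $u$ of type $A$, adjoin cells $u(t)$ of type $A$ for all terms $t$. The faces are the closed cells, with value $d_A$.

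Second, let $\eta=(u_j)_j$ be any branch, with colour $\chi$ and with $u_0=(A,\bar y,x_0,x_1)$ of length $n$. Adjoin cells $w_\eta(t_0,\dots,t_{n+1})$ of type $A$, with the following faces:
$$
\begin{aligned}
&\textbf{(Test)}&w_\eta(t,\,t+q,\,\dots,\,t+(n+1)q)&=u_j(t)&&\text{for }q\in Q_{\chi,j},\\
&\textbf{(Data)}&w_\eta(0,\varepsilon,\bar t)&=[\bar y:=\bar t]\cdot x_\varepsilon&&\text{for }\varepsilon\in\{0,1\},\\
&\textbf{(Rest)}&w_\eta(k,k',\bar t)&=d_A&&\text{for all other pairs of numerals }k,k'.
\end{aligned}
$$
Let $M$ be the union of all the stages. We call the symbols $u$ and $w_\eta$ **heads**.

The clauses are consistent. A (Test) face determines $t$, $q$ and $j$. It is never a (Data) face, because $q\geq2$. If it is a (Rest) face then $t$ is closed, and both clauses give $d_A$. Each clause is stable under substitution, and every closed cell is a face. So Lemma 4.3 does apply.

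**Theorem 6.5.** *If $\Sigma$ has a symbol of positive arity, then every $\lambda$-theory is realised in $\mathsf{Sub}(\Sigma)$.*

*Proof.* By Lemma 6.1 it suffices to check the hypothesis of Lemma 4.4 for $M$. Given $\varphi$, $P$, $x$ and $Y$, choose a request $u_0=(A,\bar y,x,Y)$, say of length $n$ at stage $\nu$. Take distinct atoms $\bar a=(a_0,\dots,a_{n+1})$ outside $P$.

*Step 1: a branch that records $\varphi$.* Define $u_{j+1}=(u_j,S_j)$ recursively, where
$$S_j=\{u'\mid u'\text{ is a node of stage }\nu\text{, and }u'(a_0+k)\in\mathit{fv}(\varphi(u_j(a_0)))\text{ for some }k\}.$$
This gives a branch $\eta$. Let $\chi$ be its colour, and put
$$D=\mathit{fv}(\varphi(w_\eta(\bar a))).$$
By (1), all atoms in $D$ lie in $P$ or in $\bar a$. Let $K$ bound the offsets occurring in $D$. Call a member of $D$ **aligned** when it has the form $w_{\eta'}(\bar a+k)$ with $\eta'$ of colour $\chi$.

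Let $\tau_q$ be the substitution sending each $a_l$ to $a_0+lq$. It fixes $P\cup\{a_0\}$. If $q\in Q_{\chi,j}$, then (Test) shows that $\tau_q$ sends $w_\eta(\bar a)$ to $u_j(a_0)$. It also sends an aligned $w_{\eta'}(\bar a+k)$ to the variable $u'_j(a_0+k)$.

*Step 2: the other variables miss every face.* Suppose $q\in Q_{\chi,j}$, with $q>2K$ and $q\geq(n+2)!$. We claim that $\tau_q$ maps the non-aligned members of $D$ injectively to variables, keeping their heads.

Since $q>K$, the substitution $\tau_q$ is injective on the terms occurring in $D$. So it is injective on the cells in $D$, and we need only check that the images are not faces. It makes no open term closed. Hence the only possibility is that a variable $w_{\eta'}(\bar t)\in D$ becomes a (Test) face, with some step $q'$.

All entries of that face contain the same atom. If this atom lay in $P$, then $\tau_q$ would fix $\bar t$, and $w_{\eta'}(\bar t)$ would already be a face. So each $t_i$ has the form $a_{l_i}+k_i$, and for all $i$
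$$q'=(l_{i+1}-l_i)\,q+(k_{i+1}-k_i).$$
As $|k_{i+1}-k_i|\leq K<q/2$, both differences are independent of $i$.

If the first difference is $0$, then $w_{\eta'}(\bar t)$ is already a face, which is impossible. So it is positive, and $q/2<q'<(n+2)q$. The only factorial in this range is $q$. Thus $q'=q$, so $\eta'$ has colour $\chi$ and length $n$, and the two differences are $1$ and $0$. There are $n+2$ entries, so $l_i=i$ for all $i$, and the variable is aligned. This proves the claim.

*Step 3: identifying $D$.* Only finitely many branches $\eta'$ occur in aligned variables. For all sufficiently large $j$, their nodes $u'_j$ are pairwise distinct and are not heads of variables in $D$. For such a $j$ and all large $q\in Q_{\chi,j}$, Steps 1 and 2 show that $\tau_q$ maps the whole of $D$ injectively to variables. By Lemma 3.4(2),
$$\mathit{fv}(\varphi(u_j(a_0)))=\tau_q(D).\tag{3}$$

The left-hand side does not depend on $q$. A non-aligned variable containing some $a_l$ with $l\geq1$ would have images with unbounded offsets. So every non-aligned member of $D$ is a $(P\cup\{a_0\})$-variable.

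Equation (3) also gives $|S_j|\leq|D|$ for all large $j$. Hence $\eta$ predicts at most $|D|$ branches. If $w_{\eta'}(\bar a+k)\in D$ is aligned, then (3) gives $u'_j\in S_j$ for all large $j$, so $\eta$ predicts $\eta'$. These branches have the same colour, so $\eta'=\eta$ by Lemma 6.3.

*Step 4: reading off $f$.* Abstracting the variables $w_\eta(\bar a+k)$ for $0\leq k\leq K$, we obtain $F$ supported by $P\cup\{a_0\}$ with
$$\varphi(w_\eta(\bar a))=F\;w_\eta(\bar a)\;w_\eta(\bar a+1)\cdots w_\eta(\bar a+K).$$
For $\varepsilon\in\{0,1\}$ let $\sigma_\varepsilon=[\bar a:=(0,\varepsilon,\bar y)]$. Both substitutions fix $P$ and send $a_0$ to $0$. So they send $F$ to the same element $F_0$, which is supported by $P$.

By (Data) they send $w_\eta(\bar a)$ to $x$ and to $Y$ respectively. By (Rest) they send $w_\eta(\bar a+k)$ to $d_A$ when $k\geq1$. So
$$f=\lambda X.\,F_0\,X\,d_A\cdots d_A$$
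is supported by $P$, and satisfies $\varphi(x)=f\,x$ and $\varphi(Y)=f\,Y$. ∎

### 6.4. A universal cartesian closed category

Call a functor an **embedding** when it is full and faithful, and preserves finite products and exponentials. A **point** of an object is an arrow to it from the terminal object.

**Corollary 6.6.** *Suppose $\Sigma$ has a symbol of positive arity. A small cartesian closed category $\mathcal C$ embeds in $\mathsf{Sub}(\Sigma)$ if and only if each of its objects has a point or is initial.*

*Proof.* A nonempty substitution set has a closed element, obtained by substituting a constant for atoms. The empty substitution set is initial. So the condition is necessary.

Conversely, the objects with points are closed under finite products and exponentials. Let $T$ be their internal language [17]. Its base types are these objects, it has a constant for each point of each type, and it equates terms denoting the same arrow. Let $M$ realise $T$.

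Arrows $A\to B$ correspond to elements of $T[\varnothing]_{A\to B}$, and hence to equivariant functions $M_A\to M_B$. This correspondence respects composition. Pairing and projections are given by constants satisfying equations, as is the isomorphism between the base type $B^A$ and the type $A\to B$. The terminal object satisfies $X=Y$. By Remark 3.6, $A\mapsto M_A$ therefore preserves finite products and exponentials.

Send each object $I$ without points to the empty set. Since $I$ is initial, $I\times A$ is initial and $A^I$ is terminal. If $A$ has a point, then there is no arrow $A\to I$, so $I^A$ has no point. Hence the extended functor is still an embedding. ∎

Every theory of the untyped $\lambda$-calculus is the theory of a reflexive object in its category of retracts [22], and the objects of that category have points. So every such theory, including $\lambda\beta$ and $\lambda\beta\eta$, is the theory of a reflexive object in $\mathsf{Sub}(\{0,s\})$.

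## 7. Completeness of HOL for standard models

**Definition 7.1.** A **HOL language** has simple types over base types that include $o$. Its constants include $\bot:o$, ${\supset}:o\to o\to o$, and $\forall_A:(A\to o)\to o$ for each $A$. Derivability $\vdash$ is given by the usual classical sequent rules for these constants, as in [9, Figure 3], with cut and with terms taken up to $\beta\eta$. Extensionality, choice and infinity may be added as axioms.

A **standard HOL model** is a standard model $M$ with a permutation-invariant map $\mathit{tv}:M_o\to\{0,1\}$ such that
$$
\begin{gathered}
\mathit{tv}(\bot)=0,\qquad\mathit{tv}(x\supset y)=\max\{1-\mathit{tv}(x),\mathit{tv}(y)\},\\
\mathit{tv}(\forall_A f)=\min\{\mathit{tv}(f\,x)\mid x\in M_A\}.
\end{gathered}\tag{4}
$$
A sentence is **true** when $\mathit{tv}$ maps its denotation to $1$. For a set of sentences $\Gamma$, write $\Gamma\vDash_\Sigma\xi$ when $\xi$ is true in every standard HOL model of $\Gamma$ in $\mathsf{Sub}(\Sigma)$.

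This treatment of $o$ is the one used in [6].

**Lemma 7.2.** *Suppose a term structure $M$ realises a theory $T$ over a HOL language. Suppose $\mathit{tv}_0:T[\varnothing]_o\to\{0,1\}$ satisfies (4) for closed terms, with quantifiers ranging over closed terms. Then $\mathit{tv}_0$ extends to make $M$ a standard HOL model.*

*Proof.* Let $\delta:M\to T[\varnothing]$ instantiate every variable by its default. It fixes closed terms, commutes with application, and satisfies $\delta(\pi\cdot m)=\delta(m)$. Put $\mathit{tv}=\mathit{tv}_0\circ\delta$. The first two clauses of (4) are immediate, and the third holds because $\delta$ is surjective. ∎

**Theorem 7.3 (Completeness).** *Suppose $\Sigma$ has two distinct closed terms. Then for sentences of any HOL language,*
$$\Gamma\vdash\xi\quad\text{if and only if}\quad\Gamma\vDash_\Sigma\xi.$$

*Proof.* Soundness is the usual induction on derivations, using (4).

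Suppose $\Gamma\nvdash\xi$. By Henkin's construction [6, 14], add constants of every type and extend $\Gamma\cup\{\neg\xi\}$ to a maximal consistent set $\Delta$ with witnesses. That is, for each closed $F:A\to o$ there is a constant $c$ with $(F\,c\supset\forall_A F)\in\Delta$.

Let $T$ be the pure theory of the enlarged language. Membership in $\Delta$ defines a map $\mathit{tv}_0$ as in Lemma 7.2. By Theorem 5.7 or Theorem 6.5, a term structure realises $T$. Lemma 7.2 makes it a standard HOL model in which $\Gamma$ is true and $\xi$ is false. ∎

**Corollary 7.4.** *Suppose $\Sigma$ has a symbol of positive arity. Then every Henkin model $H$ is the closed part of a standard HOL model $M$ in which the same sentences are true. In this model $M_o$ is a Boolean algebra whose only closed elements are $\bot$ and $\top$.*

*Proof.* Apply Theorem 6.5 to $T_H$, and use Lemma 7.2 and Remark 3.6. ∎

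## 8. The thresholds are exact

### 8.1. At most one closed term

In this subsection $\Sigma$ is empty or consists of one constant. Let $t_*$ be that constant, or a fixed atom if there is none. Write $\kappa(x)$ for the result of substituting $t_*$ for every atom in $\mathit{supp}(x)$.

**Lemma 8.1.** *The map $\kappa$ fixes closed elements, commutes with equivariant functions, and satisfies $\kappa(\sigma\cdot x)=\kappa(x)$. So if $g$ is any function from $\mathsf X$ to the closed elements of $\mathsf Y$, then $g\circ\kappa$ is equivariant.*

*Proof.* We may compute $\kappa(x)$ using any finite support of $x$. Each $\sigma(a)$ is an atom or is $t_*$, so it becomes $t_*$ when its atoms are replaced by $t_*$. The claims follow. ∎

**Corollary 8.2.** *If $\mathsf D\cong(\mathsf D\Rightarrow\mathsf D)$, then $\mathsf D$ is a singleton. Also, no pure theory over a countable language with a base type $\iota$ is realised.*

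*Proof.* The set $C$ of closed elements of $\mathsf D$ is in bijection with the equivariant functions $\mathsf D\to\mathsf D$, so it is nonempty. By Lemma 8.1, every function $C\to C$ extends to one of these. By Cantor's theorem, $C$ is a singleton. The two projections $\mathsf D\times\mathsf D\to\mathsf D$ correspond to elements of $C$, so they are equal, and $\mathsf D$ is a singleton.

For the second claim, the type $A=(\iota\to\iota)\to\iota\to\iota$ has infinitely many closed terms. By Lemma 8.1 a realisation would have uncountably many closed elements of type $A\to A$. ∎

**Theorem 8.3.** *In the HOL language of arithmetic, the set of sentences $\xi$ with $\vDash_\Sigma\xi$ is not arithmetical. In particular, it is not recursively enumerable.*

*Proof.* Write $X\doteq Y$ for Leibniz equality $\forall Z.(Z\,X\supset Z\,Y)$. It is provably a congruence. Let $\mathit{PA}_2$ be the conjunction of the second-order Peano axioms and the recursion equations for sum and product. We state these at a type $\iota$, using $\doteq$ and constants $\mathsf z$ and $\mathsf s$.

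Consider a standard HOL model of $\mathit{PA}_2$. The elements $\underline n=\mathsf s^n\mathsf z$ are closed and distinct. For each $U\subseteq M_\iota$, Lemma 8.1 provides a predicate in $M_{\iota\to o}$ that is true of $x$ exactly when $\kappa(x)\in U$.

Taking $U=\{\kappa(x)\}$ shows that $x\doteq y$ implies $\kappa(x)=\kappa(y)$. Now take $U=\{\underline n\mid n\in\mathbb N\}$. Since $\kappa(\mathsf s\,x)=\mathsf s\,\kappa(x)$, the induction axiom shows that every $\kappa(x)$ is some $\underline n$.

We show by induction on $n$ that $\kappa(x)=\underline n$ implies $x\doteq\underline n$. The axioms give $x\doteq\mathsf z$, or $x\doteq\mathsf s\,y$ for some $y$. In the first case $n=0$. In the second, $n>0$ and $\kappa(y)=\underline{n-1}$, so the inductive hypothesis applies to $y$.

Thus $M_\iota/{\doteq}$ is the standard model of arithmetic. Moreover $\mathit{PA}_2$ has a standard HOL model, namely the ordinary full hierarchy over $\mathbb N$ with trivial actions. So for a first-order sentence $\psi$, we have $\vDash_\Sigma\mathit{PA}_2\supset\psi$ exactly when $\psi$ is true. The result follows by Tarski's theorem. ∎

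**Remark 8.4.** For *any* $\Sigma$, the same conclusion holds if we demand that $\mathit{tv}$ be invariant under all substitutions.

To see this, let $\sim$ be the equivalence relation generated by $x\sim\sigma\cdot x$. Every union of $\sim$-classes is defined by an equivariant predicate. Conversely, given a predicate $f$, both $x$ and $\sigma\cdot x$ are instances of a fresh copy of $x$, by substitutions fixing $\mathit{supp}(f)$. So $\mathit{tv}(f\,x)=\mathit{tv}(f\,(\sigma\cdot x))$. Hence $\doteq$ coincides with $\sim$, and the induction axiom applies to all subsets of $M_\iota/{\doteq}$. In particular, $o$ cannot be taken to be the two-element set with trivial action.

### 8.2. Constants only

**Theorem 8.5.** *If $\Sigma$ has no symbol of positive arity, then there is a Henkin model $H$ such that $T_H$ is not realised in $\mathsf{Sub}(\Sigma)$.*

*Proof.* Put $\mu=|\Sigma|+\aleph_0$. View the full hierarchy over $\mathbb N$ as a many-sorted first-order structure, and let $H$ be a $\mu^+$-saturated elementary extension. It is isomorphic to a Henkin model.

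No element of $H_{\iota\to o}$ defines the subset $\mathbb N\subsetneq H_\iota$, because $H$ satisfies induction. However, by saturation, for each $Z\subseteq H_\iota$ of size at most $\mu$, some element of $H_{\iota\to o}$ agrees with $\mathbb N$ on $Z$.

Suppose $M$ realises $T_H$. We shall extend the characteristic function of $\mathbb N$ to an equivariant function $M_\iota\to M_o$, which is a contradiction. If $\Sigma$ is empty, Lemma 8.1 does this. So assume $\Sigma$ contains a constant $c$.

By Remark 3.6, $M_o$ is a Boolean algebra. Substitutions act on it by homomorphisms, and every $f\in M_{o\to o}$ satisfies
$$f\,x=(x\wedge f\,\top)\vee(\neg x\wedge f\,\bot).\tag{5}$$
A **closed instance** of an element is obtained by substituting constants for all the atoms in its support.

*Step 1: if every closed instance of $g\in M_o$ is $\bot$, then $g=\bot$.* Take a counterexample whose support has least size. It is not closed. Choose $a\in\mathit{supp}(g)$, put $P=\mathit{supp}(g)\setminus\{a\}$, and write $g(t)=[a:=t]\cdot g$. By minimality, $g(t)=\bot$ when $t$ is a constant or lies in $P$.

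For finite sets of atoms $S\subseteq U$ put
$$e^U_S=\bigwedge_{b\in S}g(b)\ \wedge\bigwedge_{b\in U\setminus S}\neg g(b).$$
For fixed $U$, these elements are pairwise disjoint and have join $\top$. For $x\in M_o$ supported by $U$, define
$$\varphi_U(x)=\bigvee_{S\subseteq U}\bigl(e^U_S\wedge[S:=c]\cdot x\bigr).$$

Suppose $\sigma$ fixes $P$ and maps $U$ into $U'\cup\Sigma$. Given $S'\subseteq U'$, let $S=\{b\in U\mid\sigma(b)\in S'\}$. Since $g$ vanishes at constants, we have
$$e^{U'}_{S'}\leq\sigma\cdot e^U_S\qquad\text{and}\qquad\sigma\cdot[S:=c]\cdot x=[S':=c]\cdot\sigma\cdot x.$$
So $\sigma\cdot\varphi_U(x)$ and $\varphi_{U'}(\sigma\cdot x)$ have the same meet with each $e^{U'}_{S'}$, and are therefore equal.

Taking $\sigma=\mathit{id}$ shows that $\varphi_U(x)$ does not depend on $U$. The general case then shows that we have defined a function $\varphi:M_o\to M_o$ supported by $P$. It fixes $\bot$ and $\top$, so by fullness and (5) it is the identity. But computing with $U=P\cup\{a\}$ gives
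$$g=\varphi(g)=(g\wedge g(c))\vee(\neg g\wedge g)=\bot.$$
This contradicts the choice of $g$.

*Step 2: the extension.* For $x\in M_\iota$, let $Z(x)\subseteq H_\iota$ be its set of closed instances, which has size at most $\mu$. Choose $f\in H_{\iota\to o}$ agreeing with $\mathbb N$ on $Z(x)$, and put $\psi(x)=f\,x$.

The value does not depend on the choice of $f$: apply Step 1 to the symmetric difference of two candidate values. Since $Z(\sigma\cdot x)\subseteq Z(x)$, the same $f$ serves for $\sigma\cdot x$. Hence $\psi$ is equivariant, and it extends the characteristic function of $\mathbb N$. ∎

### 8.3. The classification

**Theorem 8.6.** *Let $\Sigma$ be a signature that is empty or contains a constant. The following are equivalent:*

1. *$\Sigma$ has two distinct closed terms.*
2. *HOL is complete for standard HOL models in $\mathsf{Sub}(\Sigma)$.*
3. *Every syntactic theory is realised in $\mathsf{Sub}(\Sigma)$.*
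4. *Some $\mathsf D$ with more than one element satisfies $\mathsf D\cong(\mathsf D\Rightarrow\mathsf D)$.*

*The following are also equivalent:*

5. *$\Sigma$ has a symbol of positive arity.*
6. *Every $\lambda$-theory is realised in $\mathsf{Sub}(\Sigma)$.*
7. *Every small cartesian closed category whose objects have points embeds in $\mathsf{Sub}(\Sigma)$.*
8. *Every Henkin model is the closed part of a standard model in $\mathsf{Sub}(\Sigma)$.*

*Proof.* Condition 1 implies 2 by Theorem 7.3, and implies 3 by Theorems 5.7 and 6.5. Condition 3 implies 4, by realising $\mathcal H^*$. If 1 fails, then 2 fails by Theorem 8.3 and 4 fails by Corollary 8.2.

Condition 5 implies 6 by Theorem 6.5, and 6 implies 7 as in Corollary 6.6. To get 8 from 7, embed the category of finite products of types of $H$ and definable maps, and use Proposition 2.6. Finally, 8 implies 5 by Theorem 8.5. ∎

## 9. Conclusions

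### 9.1. The big picture

A Henkin model specifies, separately at each type, which functions exist. A standard model in $\mathsf{Sub}(\Sigma)$ has no such choice once its base types are given. We have shown that nothing is lost by this, provided that atoms can be replaced by terms built from zero and successor.

The comparison in [9] goes from nominal models to functional ones, and finds a part that the two have in common. With substitution there is also a passage in the opposite direction. It is defined on every Henkin model, and it sends function types to full function spaces. Theorem 8.3 shows that renaming alone cannot provide such a passage.

### 9.2. Standard nominal models in perspective

It is well known that full function spaces can be obtained if the ambient category may vary with the theory.

- Scott [22] uses the Yoneda embedding into presheaves over the theory.
- Hofmann [15] interprets higher-order abstract syntax using presheaves over the substitutions of the object language.
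- Awodey [1], and Awodey and Butz [2], prove completeness and definability theorems for the $\lambda$-calculus and for HOL, using sheaves on a space constructed from the theory.

The last of these is closest to Section 7. In [2] the truth-values are $1+1$ and the category varies. Here the category is fixed, and the truth-values are part of the model.

Monoid actions have been used to build models of type theory by Brown [7] and by Bacon [3]. Gabbay and Mulligan [12] give nominal models of the simply-typed $\lambda$-calculus in which atoms play the part of variables; their function types are not function spaces. In our models atoms are independent of the $\lambda$-calculus and serve only to constrain functions. For a recent account of substitution in nominal and renaming sets, see [18].

Removing unwanted maps by attaching rigid structures is a method from the theory of full embeddings [21, 25]. It has been applied to finitary set functors by Barto [5], and to quotients of a fixed topos by Kamio and Hora [16]. Trnková and Sichler [24] obtain full embeddings that preserve limits, into categories of algebras whose signature depends on the category embedded. To preserve exponentials we must control functions with parameters, at all types together, while respecting the equations of the theory. The prediction argument of Section 6 adapts a technique developed for prescribing endomorphism rings of modules [8, 23].

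### 9.3. Future work

We have compared models, and have not translated derivations between HOL and PNL with substitution. It would also be interesting to impose equations on the $\Sigma$-terms, which would bring in cubical sets with connections.

Finally, the middle row of our table does not say exactly which theories are realised. We do not know whether $\lambda\beta\eta$ is the theory of a reflexive cubical set.
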